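\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (#2)\textbf{:} }

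\title[Classic solutions of the porous medium equation on graphs]{The generalized porous medium equation on graphs: classic solutions with $\ell^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the porous medium and fast diffusion equations on an arbitrary weighted graph, with an arbitrary integrable datum, we prove that the mild solution is right differentiable in $\ell^1$ and satisfies the equation at every positive time. Its derivative is continuous outside a countable set of times. The same holds for every continuous nondecreasing nonlinearity when the datum lies in the domain of the generator. Exceptional times do occur. On a connected graph without killing, they are absent for all node measures and all data if and only if the graph is recurrent. For the porous medium equation, they are absent for all measures above a given one if and only if no mass is lost at infinity. In particular, its mild solutions are classic on every stochastically complete graph.
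\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the \emph{generalized porous medium equation}
\begin{equation}\tag{GPME}\label{GPME}
\partial_tu(t,x)+\Delta\Phi u(t,x)=f(t,x),\qquad (t,x)\in(0,\infty)\times X,
\end{equation}
where $\Phi u=\phi\circ u$ and $\phi\colon\R\to\R$ is continuous and nondecreasing with $\phi(0)=0$. The power $\phi(s)=s^m:=s|s|^{m-1}$ gives the porous medium equation for $m>1$ and the fast diffusion equation for $0<m<1$. The Euclidean theory is the subject of \cite{Vaz}.

Here $X$ is the countable node set of a graph $G=(X,w,\kappa,\mu)$ with edge weights $w$, killing term $\kappa$ and node measure $\mu$, and
\[
\Delta v(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y)\bigl(v(x)-v(y)\bigr)+\frac{\kappa(x)}{\mu(x)}v(x).
\]
Neither local finiteness nor connectedness is assumed. We prescribe $u(0)=u_0\in\ell^1:=\ell^1(X,\mu)$ and take $f\in L^1_{\rm loc}([0,\infty);\ell^1)$. We write $\cL=\Delta\Phi$, with domain the set of $u\in\ell^1$ for which $\Delta\Phi u$ is defined and lies in $\ell^1$.

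Bianchi, Setti and Wojciechowski \cite[Theorems 1 and 2]{BSW} found a dense set $\Omega$ on which $\cL$ is accretive and deduced existence and uniqueness of mild solutions. They treated bijective $\phi$ and, for data changing sign, needed an extra hypothesis such as local finiteness. Together with Keller \cite{BKSW}, they later obtained an $m$-accretive restriction of $\cL$ without these assumptions. Bianchi, Hua, Setti and Wojciechowski studied bounded pointwise solutions, extinction, smoothing and mass balance in \cite{BHSW1}, and showed in \cite{BHSW2} that uniqueness of bounded solutions characterizes stochastic completeness at infinity. For weak dual solutions, see \cite{BSV}.

A mild solution is by definition only a limit of Euler schemes, so one would like to know whether it is \emph{classic}, that is, continuously differentiable in $\ell^1$ and a solution at every time. In Hilbert spaces, orbits that start in the domain of the generator stay there and are everywhere right differentiable \cite[Chapter III]{Brezis}, but this theory does not apply to $\ell^1$. What general arguments give, for $\phi(s)=s^m$ with $m\ne1$, is the equation for almost every time: the scaling of B\'enilan and Crandall \cite{BC} makes $u$ locally Lipschitz, and $\ell^1$ has the Radon--Nikod\'ym property. To our knowledge, the available criteria for classic solutions in $\ell^1$ all assume bounded weighted degree, together with continuity of $\Phi$ on $\ell^1$ \cite[Section 4]{BSW} or with $\mu(X)<\infty$ and bounded data \cite{BHSW1}.

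We strengthen the conclusion of \cite[Theorem 2]{BSW} on every graph, and we identify the obstruction to classic solutions: a shock wave can reach infinity in finite time.

To state the results, let $R_q$ be the minimal inverse of $\Delta+q$, for a function $q\colon X\to(0,\infty)$; see Subsection \ref{ssec:pot}. Put
\begin{gather*}
\cP:=\{v\mid |v|\le R_qg\text{ for some }q>0\text{ and }0\le g\in\ell^1\},\qquad
\cD:=\{v\in\cP\mid\Delta v\in\ell^1\},\\
\Omega:=\{u\in\ell^1\mid\Phi u\in\cD\}.
\end{gather*}
Membership in $\cP$ is a Dirichlet condition at infinity. The set $\Omega$ agrees with the one defined by approximation in \cite{BSW}, see Remark \ref{rem:Omega}, and mild solutions always refer to $\cL_{|\Omega}$. Our first theorem describes them without any discretization. Its first sentence is an explicit form of the result of \cite{BKSW}.

\begin{theorem}\label{thm1}
On every graph, $\Omega$ is dense in $\ell^1$ and $\cL_{|\Omega}$ is $m$-accretive. For all $u_0\in\ell^1$ and $f\in L^1_{\rm loc}([0,\infty);\ell^1)$, the mild solution is the only function $u$ with $u(0)=u_0$ that is locally absolutely continuous at each node, satisfies \eqref{GPME} at each node for almost every $t$, and has $\int_0^T|\Phi u|\,dt\in\cP$ for all $T$.
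\end{theorem}

For the regularity results we assume that
\begin{equation}\tag{F}\label{F}
f\colon[0,\infty)\to\ell^1\text{ is continuous and has bounded variation on bounded intervals.}
\end{equation}
The \emph{flux at infinity} of $v\in\cD$ is
\[
\cF(v):=\sum_{x\in X}\Delta v(x)\mu(x)-\sum_{x\in X}\kappa(x)v(x).
\]
We call $G$ \emph{$m$-conservative} if, for $\phi(s)=s^m$, we have $\cF(\Phi u)=0$ for all $u\in\Omega$. This means that the flow loses no mass at infinity, see Remark \ref{rem:mass}. The main result is the following.

\begin{theorem}\label{thm2}
Let $G$ be a graph, let $u_0\in\ell^1$, let $f$ satisfy \eqref{F}, and let $u$ be the mild solution. Assume one of the following:
\begin{enumerate}[a)]
\item $\phi(s)=s^m$ with $m>0$, $m\ne1$;
\item $u_0\in\Omega$;
\item $u\colon(0,\infty)\to\ell^1$ is locally absolutely continuous.
\end{enumerate}
Then, for every $t>0$, we have $u(t)\in\Omega$, the right derivative of $u$ exists in $\ell^1$, and
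\[
\frac{d^+u}{dt}(t)+\cL u(t)=f(t).
\]
The map $t\mapsto\cL u(t)\in\ell^1$ is right continuous, and the set $E\subset(0,\infty)$ of its discontinuities is at most countable. Moreover, $E$ is empty, so that $u$ is a classic solution, under each of the following conditions:
\begin{enumerate}[label={\upshape(\bfseries C\arabic*\mdseries)},leftmargin=3em]
\item every connected component of $G$ is recurrent;
\item $G$ is stochastically complete at infinity and $\phi$ is Lipschitz near $0$;
\item $\phi(s)=s^m$ with $m\neq1$, $G$ is $m$-conservative, and either $m>1$ or $u\ge0$.
\end{enumerate}
Finally, in case a), if $u\ge0$, then $E$ is exactly the set of positive times at which the total mass $\|u(t)\|$ is not differentiable.
\end{theorem}

The third theorem shows that the exceptional set cannot be removed.

\begin{theorem}\label{thm3}
Let $\phi(s)=s^m$ with $m>0$, $m\ne1$.
\begin{enumerate}[i)]
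\item There are a connected, locally finite graph with $\kappa=0$ and $\inf\mu>0$, and a positive $u_0\in\Omega$, such that the mild solution with $f=0$ fails to be differentiable at some positive time. If $m<1$, the graph has bounded weighted degree.
\item Let $(X,w,\kappa,\mu)$ be any graph that is not $m$-conservative. Then there is a measure $\mu'\ge\mu$ such that $(X,w,\kappa,\mu')$ carries a positive mild solution, with $f\in C^1([0,\infty);\ell^1(X,\mu'))$, that is not classic.
\end{enumerate}
\end{theorem}

Together, Theorems \ref{thm2} and \ref{thm3} characterize $m$-conservativeness and recurrence, see Corollary \ref{cor}. The exponent $m=1$ must be excluded from case a), see Remark \ref{rem:heat}. One case remains open: we do not know whether the sign condition in (C3) is needed for $m<1$ on transient graphs.

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and recalls some potential theory.
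\item Section \ref{sec:cauchy} defines the classes of solutions.
\item Section \ref{sec:proofs} contains the proofs of the three theorems and their consequences.
\end{itemize}
The linear estimates used there are proved in Appendix \ref{app:A}, and the discrete shock in Appendix \ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\ip gk=\sum_Xgk\mu$, $\|g\|_A=\sum_A|g|\mu$ and $\|g\|=\|g\|_X$. The finitely supported functions form $C_c(X)$, and $X_1\subseteq X_2\subseteq\cdots$ are finite sets with union $X$. By Scheff\'e's lemma, pointwise convergence together with convergence of the norms implies convergence in $\ell^1$. Since $X$ is countable, for every $B\colon X\to\R$ there is $q>0$ with $\|qB\|$ as small as we like.

Let $\theta\colon[s,t]\to\R$ be continuous, with total variation $\Var(\theta;[s,t])\in[0,\infty]$. If $\rho$ is continuous and $\tau\le\rho(\tau)\le\min\{\tau+h,t\}$ on $[s,r]$, then
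\begin{equation}\label{var}
\int_s^r|\theta(\rho(\tau))-\theta(\tau)|\,d\tau\le h\Var(\theta;[s,t]).
\end{equation}
Moreover, $h^{-1}\int_s^{t-h}|\theta(\tau+h)-\theta(\tau)|\,d\tau\to\Var(\theta;[s,t])$ as $h\downarrow0$, by lower semicontinuity of the variation. For $f$ satisfying \eqref{F} we put
\[
V_{s,t}(x):=\Var(f(\cdot,x);[s,t]),\qquad \bar f_T:=|f(0)|+V_{0,T}\in\ell^1 .
\]
Then $\|V_{s,t}\|$ is the variation of $f$ in $\ell^1$, and it is continuous in $(s,t)$.

\subsection{The graph setting}
We follow \cite{KLW}. The weight $w\colon X\times X\to[0,\infty)$ is symmetric and vanishes on the diagonal, $\kappa\ge0$, $\mu>0$, and $\deg(x):=\sum_yw(x,y)+\kappa(x)<\infty$. The weighted degree is $\Deg=\deg/\mu$. The set $\dom(\Delta)$ consists of all $v$ with $\sum_yw(x,y)|v(y)|<\infty$ for every $x$. For $v\in\dom(\Delta)$ and $\xi\in C_c(X)$, Green's formula reads
\[
\ip{\Delta v}\xi=\ip v{\Delta\xi}=\cQ(v,\xi):=\frac12\sum_{x,y}w(x,y)(v(x)-v(y))(\xi(x)-\xi(y))+\sum_X\kappa v\xi .
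\]
We write $\cQ(\xi)=\cQ(\xi,\xi)$. In particular,
\begin{equation}\label{finsum}
\ip{\Delta\xi}{\one_A}\ge\sum_X\kappa\xi\ge0\qquad\text{if $\xi\ge0$ is supported in the finite set $A$.}
\end{equation}
The definition of $\Delta$ gives Kato's inequalities: $\Delta v^+\le\sigma\Delta v$ if $0\le\sigma\le1$ and $\sigma v=v^+$, and $\Delta|v|\le\sigma\Delta v$ if $|\sigma|\le1$ and $\sigma v=|v|$.

A connected graph is \emph{recurrent} if there are $\chi_k\in C_c(X)$ with $0\le\chi_k\le1$, $\chi_k\to1$ pointwise and $\cQ(\chi_k)\to0$. This forces $\kappa=0$. Otherwise the graph is \emph{transient}. By \cite[Chapter 6]{KLW}, transience is equivalent to the existence of constants $C_x$ with $\xi(x)^2\le C_x\cQ(\xi)$ for $\xi\in C_c(X)$. It is also equivalent to the finiteness of the Green function $\Gamma$ with pole $o\in X$. This is the increasing limit of the functions $\Gamma_n$ supported in $X_n$ with $\mu\Delta\Gamma_n=\one_{\{o\}}$ on $X_n$, and it satisfies $\mu\Delta\Gamma=\one_{\{o\}}$.

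\subsection{Potentials}\label{ssec:pot}
Let $q\colon X\to(0,\infty)$ and let $A$ be finite. The minimum principle states that if $v\in\dom(\Delta)$, $v\ge0$ off $A$ and $(\Delta+q)v\ge0$ on $A$, then $v\ge0$. Hence there is a unique function $R_{q,A}g$ supported in $A$ with $(\Delta+q)R_{q,A}g=g$ on $A$. For $g\ge0$ it is nonnegative, increases with $A$ and decreases with $q$. We put $R_qg:=\lim_nR_{q,X_n}g$. The operator $R_q$ is symmetric on nonnegative functions. By \eqref{finsum} and monotone convergence, it extends linearly to a map $\ell^1\to\dom(\Delta)$ with
\begin{equation}\label{res}
(\Delta+q)R_qg=g,\qquad\sum_X(q\mu+\kappa)|R_qg|\le\|g\|.
\end{equation}
The graph is \emph{stochastically complete at infinity} if $R_1(1+\kappa/\mu)=1$, see \cite[Chapter 7]{KLW}. For $\kappa=0$ this is the usual stochastic completeness.

It follows that $\cP$ is a linear subspace of $\dom(\Delta)$, that $\sum_X\kappa|v|<\infty$ for $v\in\cP$, and that $\cD$ contains $C_c(X)$ and $R_q\ell^1$. The linear functional $\cF$ vanishes on $C_c(X)$. None of $\cP$, $\cD$, $\cF$ depends on $\mu$, because $\mu\Delta$ does not.

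Two facts from Appendix \ref{app:A} will be used throughout:
\begin{align}
&0\le W\in\cP,\ (\Delta W)^+\in\ell^1&&\Longrightarrow\quad W\in\cD,\ \ \ip{\Delta W}1\ge\cF(W)\ge0;\label{pos}\\
&v\in\cP,\ (\Delta+q)v\le g\in\ell^1&&\Longrightarrow\quad v\le R_qg.\label{comp}
\end{align}

\section{The Cauchy model problem}\label{sec:cauchy}
We work on $[0,\infty)$. Bounded time intervals are covered by extending $f$.

\begin{definition}[Mild solution]
A function $u\in C([0,\infty);\ell^1)$ is a \emph{mild solution} if, on each bounded interval, it is a uniform limit of step functions whose values $u_k\in\Omega$ on $(t_{k-1},t_k]$ satisfy
\[
\frac{u_k-u_{k-1}}{t_k-t_{k-1}}+\cL u_k=f_k,\qquad k\ge1,
\]
where the mesh of $0=t_0<t_1<\cdots$ and $\sum_k\int_{t_{k-1}}^{t_k}\|f-f_k\|\,dt$ tend to zero.
\end{definition}

The requirement $u_k\in\Omega$ is the one under which uniqueness is proved in \cite{BSW}. We use the following facts about a densely defined $m$-accretive operator \cite[Chapter 4]{Barbu}. There is a unique mild solution for all data. It depends continuously on $(u_0,f)\in\ell^1\times L^1(0,T;\ell^1)$, uniformly on $[0,T]$. A locally Lipschitz function with initial value $u_0$ that, for almost every $t$, is differentiable, lies in the domain and satisfies the equation is the mild solution.

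\begin{definition}[Dirichlet solution]
A function $u\colon[0,\infty)\times X\to\R$ with the properties listed in Theorem \ref{thm1} is called a \emph{Dirichlet solution}.
\end{definition}

For such $u$, Fubini's theorem shows that $\Phi u(t)\in\dom(\Delta)$ for almost every $t$ and that $\Delta$ commutes with the time integrals below.

\begin{definition}[Classic solution]
A function $u\in C([0,\infty);\ell^1)\cap C^1((0,\infty);\ell^1)$ with $u(0)=u_0$ is a \emph{classic solution} if $u(t)\in\dom(\cL)$ and $u'(t)+\cL u(t)=f(t)$ for all $t>0$.
\end{definition}

\section{Existence, uniqueness and regularity of solutions}\label{sec:proofs}
The plan is as follows. For data in $\Omega$, a stationary barrier shows that $z=\partial_tu$ is continuous at each node. Continuity in $\ell^1$ can then fail only if part of the mass of $z$ arrives at infinity at a single instant. We bound this part by the flux of the total variation in time of $\Phi u$. On recurrent graphs that variation may be infinite, and we use instead an energy estimate with a cutoff function that moves with the flow. For the counterexamples we tune the measure so that the equation approximates the upwind scheme for $\partial_tU+\partial_xU^m=0$ on a mesh of finite total length. A related link between the porous medium equation with a critical density and shock profiles appears in \cite{IS}.

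\subsection{Proofs of the main theorems}\leavevmode

\medskip\noindent\textbf{Proof of Theorem \ref{thm1}.}

\step{I}{$m$-accretivity}
Density holds because $C_c(X)\subseteq\Omega$. Let $\lambda>0$, $u,\hat u\in\Omega$, $g=u+\lambda\cL u$ and $\hat g=\hat u+\lambda\cL\hat u$. Kato's inequality with $\sigma=\sgn(u-\hat u)$ gives
\[
|u-\hat u|+\lambda\Delta|\Phi u-\Phi\hat u|\le|g-\hat g|,
\]
so $\|u-\hat u\|\le\|g-\hat g\|$ by \eqref{pos}. This is accretivity.

The same computation with \eqref{finsum} shows that the continuous map $u\mapsto\one_{X_n}(u+\lambda\Delta\Phi u)$ does not decrease distances between functions supported in $X_n$. Its range is therefore closed, and it is open by invariance of domain, so the map is onto. Given $g\in\ell^1$, let $u_n$ be the preimage of $\one_{X_n}g$. Then $\|u_n\|\le\|g\|$ and $\lambda\Delta|\Phi u_n|\le|g|$ on $X_n$. Put
\begin{equation}\label{B}
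B(x):=\max\{|\phi(s)|: |s|\le\|g\|/\mu(x)\},\quad\text{and choose $q>0$ with }qB\in\ell^1.
\end{equation}
The minimum principle gives $|\Phi u_n|\le R_q(|g|/\lambda+qB)$. A subsequence of $u_n$ converges pointwise to some $u\in\ell^1$. By dominated convergence, $u+\lambda\Delta\Phi u=g$, and hence $u\in\Omega$.

\step{II}{Uniqueness of Dirichlet solutions}
Let $u,\hat u$ be Dirichlet solutions with forcing terms $f,\hat f$. Subtract the equations, multiply by $\one_{\{u>\hat u\}}$, use Kato's inequality and integrate in time. For $s\le t$ this gives
\begin{equation}\label{kato}
(u-\hat u)^+(t)+\Delta\int_s^t(\Phi u-\Phi\hat u)^+\le(u-\hat u)^+(s)+\int_s^t\one_{\{u>\hat u\}}(f-\hat f)^+ .
\end{equation}
By \eqref{pos}, used first with $s=0$,
\begin{equation}\label{contr}
\|(u-\hat u)^+(t)\|\le\|(u-\hat u)^+(s)\|+\int_s^t\|\one_{\{u>\hat u\}}(f-\hat f)^+\|.
\end{equation}
Exchanging $u$ and $\hat u$ and adding, we get both inequalities with absolute values in place of positive parts and without the indicator. Thus Dirichlet solutions are unique, take values in $\ell^1$ and depend continuously on the data.

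\step{III}{Existence of Dirichlet solutions}
The Yosida approximations $\phi_n=\phi\circ(\operatorname{id}+\phi/n)^{-1}$ are Lipschitz and nondecreasing, satisfy $|\phi_n|\le|\phi|$, and converge to $\phi$ locally uniformly. Let $u_n$ vanish off $X_n$ and solve the ordinary differential system
\[
\partial_tu_n+\Delta v_n=f,\quad u_n(0)=u_0\quad\text{on }X_n,\qquad v_n:=\phi_n\circ u_n .
\]
Fix $T$, put $g=|u_0|+\int_0^T|f|$, and take $B,q$ from \eqref{B}. Kato's inequality gives $|u_n(t)|+\Delta\int_0^t|v_n|\le g$ on $X_n$ for $t\le T$. Hence $\|u_n(t)\|\le\|g\|$, $|v_n|\le B$ and
\[
\int_0^T|v_n|\le R_q(g+TqB).
\]
For fixed $x$, the tails of the series $\sum_yw(x,y)v_n(\cdot,y)$ are therefore small in $L^1(0,T)$ uniformly in $n$, while each partial sum is bounded uniformly in $n$ and $t$. So the functions $u_n(\cdot,x)$ are equicontinuous, and along a diagonal subsequence we can pass to the limit in the integrated equation. The limit is a Dirichlet solution $u$. By uniqueness, the whole sequence converges pointwise to $u$.

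\step{IV}{Data in $\Omega$}
Let $u_0\in\Omega$ and assume \eqref{F}. With $T,B,q$ as in Step III, we claim that
\begin{equation}\label{barrier}
|\Phi u(t)|\le P:=R_q(|\cL u_0|+\bar f_T+qB),\qquad 0\le t\le T.
\end{equation}
By \eqref{comp}, $|v_n(0)|\le|\Phi u_0|\le P$. Suppose that $v_n-P$ has a positive maximum on $[0,T]\times X_n$, attained at $(t,x)$ with $t$ minimal. Then $t>0$ and $P(x)<B(x)$, so
\[
\Delta v_n(t,x)\ge\Delta P(x)>\bar f_T(x)\ge f(t,x).
\]
Hence $\partial_tu_n(t,x)<0$, and $v_n(t',x)\ge v_n(t,x)$ for $t'$ slightly less than $t$. This contradicts the choice of $t$. The same argument applies to $-v_n$, and \eqref{barrier} follows.

Put $z:=f-\Delta\Phi u$. By \eqref{barrier} and dominated convergence, $z(\cdot,x)$ is continuous, so $u(\cdot,x)$ is $C^1$ with derivative $z(\cdot,x)$. If $u(s)\in\Omega$, then the constant function $u(s)$ is a Dirichlet solution with forcing term $\cL u(s)$. Two applications of Step II give, for $t\ge s$ and $h>0$,
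\[
\|u(t+h)-u(t)\|\le\|u(s+h)-u(s)\|+h\|V_{s,t+h}\|\le\int_s^{s+h}\|f(r)-\cL u(s)\|\,dr+h\|V_{s,t+h}\|.
\]
Dividing by $h$ and using Fatou's lemma, we obtain
\begin{equation}\label{mono}
\|z(t)\|\le\|z(s)\|+\|V_{s,t}\|.
\end{equation}
The case $s=0$ and \eqref{barrier} show that $u(t)\in\Omega$ for all $t$. So \eqref{mono} holds for all $0\le s\le t$.

The function $\|z(t)\|-\|V_{0,t}\|$ is thus nonincreasing, and it is lower semicontinuous by Fatou's lemma. It is therefore right continuous, with at most countably many discontinuities. By Scheff\'e's lemma, the same is true of $z\colon[0,\infty)\to\ell^1$. Consequently $u(t)=u_0+\int_0^tz$ is locally Lipschitz, has right derivative $z(t)$ at every $t\ge0$, and is differentiable wherever $z$ is continuous.

\step{V}{Identification with the mild solution}
For the data of Step IV, the Dirichlet solution is the mild solution, by the facts recalled in Section \ref{sec:cauchy}. These data are dense, and both solutions depend continuously on the data. \qed

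\begin{remark}\label{rem:Omega}
In Step I, the functions $u_n$ are monotone in $n$ if $g$ has a sign. In general they lie between those associated with $-|g|$ and $|g|$, as in \cite[proof of Theorem 1, Step II]{BSW}. So they converge in norm, and $\Omega$ is contained in the set of \cite{BSW}, which consists, on each component, of the limits of such finite Dirichlet problems. The operator $\cL$ is accretive on that set, and an $m$-accretive operator has no proper accretive extension. Hence the two sets coincide.
\end{remark}

\medskip\noindent\textbf{Proof of Theorem \ref{thm2}.}

\step{0}{Reduction to $u_0\in\Omega$}
In case a), put $\gamma=1/(m-1)$. Following \cite{BC}, for $\lambda\in(1,2]$ we compare $u$ with $\lambda^\gamma u(\lambda t)$, which is the Dirichlet solution with data $\lambda^\gamma u_0$ and $\lambda^{\gamma+1}f(\lambda t)$. By \eqref{contr} and \eqref{var}, $\|u(\lambda t)-u(t)\|\le C_T(\lambda-1)$ for $t\le T$. So c) holds.

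In case c), $u$ is differentiable at almost every $s$, since $\ell^1$ has the Radon--Nikod\'ym property. Fix such an $s$, and take $B,q$ as in Step III above with $T>s$. The averages $v_h=h^{-1}\int_s^{s+h}\Phi u$ belong to $\cP$, are bounded by $B$ and converge pointwise to $\Phi u(s)$. Also $\Delta v_h\to f(s)-u'(s)$ in $\ell^1$. Thus $(\Delta+q)v_h$ converges in $\ell^1$, and $v_h=R_q(\Delta+q)v_h$ by \eqref{comp}. Now \eqref{res} gives $\Phi u(s)\in R_q\ell^1$, so $u(s)\in\Omega$.

Since $s$ can be arbitrarily small, we may assume $u_0\in\Omega$. Step IV above then proves all assertions up to the countability of $E$. We keep the notation $z$, and put
\[
v:=\Phi u,\qquad z^h(t):=\frac{u(t+h)-u(t)}h,\qquad j(t):=\lim_{r\uparrow t}\|z(r)\|-\|z(t)\|\ge0 .
\]
Then $E=\{j>0\}$. Since $z$ is continuous at each node,
\begin{equation}\label{jump}
j(t)\le\liminf_{r\uparrow t}\|z(r)\|_{X\setminus K}\qquad\text{for every finite }K.
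\end{equation}

The restriction of $u$ to a connected component $Y$ is a Dirichlet solution on $Y$. So \eqref{mono} gives $\|z(t)\|_Y\le\|z(0)\|_Y+\|V_{0,T}\|_Y$ for $t\le T$, and this bound is summable over $Y$. Hence each of $z$, $z^+$, $z^-$ is continuous as soon as its restrictions to the components are. Conditions (C1)--(C3) pass to components. In Steps I--III we therefore assume that $G$ is connected.

\step{I}{The jump is bounded by a flux}
Let $s<t$ and $W_{s,t}(x):=\Var(v(\cdot,x);[s,t])$. Suppose that $G$ is transient or that $W_{s,t}(o)<\infty$ for some node $o$. We show that
\begin{equation}\label{jumpflux}
W:=W_{s,t}\in\cD\qquad\text{and}\qquad j(t)\le\cF(W).
\end{equation}
For $s<r\le t$ and small $h$, put $W^h_r=h^{-1}\int_s^{r-h}|v(\cdot+h)-v|\in\cP$. Then $W^h_r\le W_{s,r}$ and $W_r^h\to W_{s,r}$ pointwise. Applying \eqref{kato} to $u(\cdot+h)$ and $u$ yields
\begin{equation}\label{katoh}
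|z^h(r-h)|+\Delta W^h_r\le g_h:=|z^h(s)|+V_{s,t},
\end{equation}
and $g_h\to g:=|z(s)|+V_{s,t}$ in $\ell^1$.

Let $q_0=0$ if $G$ is transient and $q_0=\one_{\{o\}}$ otherwise. In both cases $\xi(x)^2\le C_x(\cQ(\xi)+\ip{q_0\xi}\xi)$ for $\xi\in C_c(X)$; in the second case this follows from connectedness. Also $\|q_0W^h_t\|$ is bounded in $h$. For each $h$ choose $q>q_0$ with $\|(q-q_0)W^h_t\|\le1$. By \eqref{comp} and Lemma \ref{lem:green}(a),
\[
W^h_t(x)\le C_x\bigl(\|g_h\|+\|q_0W^h_t\|+1\bigr).
\]
So $W$ is finite everywhere. Now fix $q>0$ with $qW\in\ell^1$. Then $W^h_t\le R_q(g_h+qW)$, and in the limit $W\in\cP$. Dominated convergence in \eqref{katoh} gives
\[
|z(r)|+\Delta W_{s,r}\le g,\qquad s<r\le t.
\]
By \eqref{pos}, $W_{s,r}\in\cD$ and $\cF(W_{s,r})\ge0$.

Let $\epsilon>0$. Lemma \ref{lem:flux} provides $\chi\in C_c(X)$ with $0\le\chi\le1$, $\ip g{1-\chi}\le\epsilon$ and $\ip W{(\Delta\chi-\kappa/\mu)^+}\le\cF(W)+\epsilon$. Since $0\le W_{s,r}\le W$,
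\[
\ip{|z(r)|}{1-\chi}\le\ip g{1-\chi}-\cF(W_{s,r})+\ip{W_{s,r}}{\Delta\chi-\kappa/\mu}\le\cF(W)+2\epsilon .
\]
With $K=\supp\chi$ in \eqref{jump}, this proves \eqref{jumpflux}.

\step{II}{Recurrent graphs}
Here $\kappa=0$ and $\cF=0$ by Lemma \ref{lem:green}(b). Fix $t>0$. If $z(t,o)\ne0$ for some $o$, then $u(\cdot,o)$ and $v(\cdot,o)$ are monotone near $t$. So $W_{s,t}(o)<\infty$ for $s$ close to $t$, and $j(t)=0$ by Step I.

Suppose instead that $z(t)=0$. The function $\ip{z(s)}1=\ip{f(s)}1$ is continuous, so it tends to $0$ as $s\to t$. Fix $s<t$ and $\epsilon>0$. Choose $\zeta\in C_c(X)$ with
\[
\ip\zeta1=0,\qquad\|z(s)-\zeta\|\le|\ip{z(s)}1|+\epsilon .
\]
By connectedness, $\ip\zeta\xi$ is a fixed finite linear combination of differences of $\xi$ along edges. So $\ip\zeta\xi^2\le\Lambda\cQ(\xi)$ for some $\Lambda$ and all $\xi\in C_c(X)$. By recurrence, there is $\chi\in C_c(X)$ with $0\le\chi\le1$ and $\ip{|\zeta|}{1-\chi}+\sqrt{\Lambda\cQ(\chi)}\le\epsilon$. Let $K=\supp\chi$.

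Let $u_n$ and $\hat u_n$ be the approximations of $u$ and $u(\cdot+h)$ from Step III of the proof of Theorem \ref{thm1}, both started at time $s$, with $X_n\supseteq K\cup\supp\zeta$. The quotient $d_n=(\hat u_n-u_n)/h$ solves
\[
\partial_rd_n+\Delta(ad_n)=h^{-1}\bigl(f(\cdot+h)-f\bigr)\quad\text{on }X_n,
\]
where $a\ge0$ is a difference quotient of $\phi_n$, and so is bounded and measurable. Let $y$ solve the corresponding homogeneous equation with $y(s)=\zeta$. Kato's inequality and \eqref{finsum} give $\|d_n(r)-y(r)\|\le\|z^h(s)-\zeta\|+\|V_{s,r+h}\|$. Lemma \ref{lem:dipole} gives $\|y(r)\|_{X\setminus K}\le\epsilon$, whatever $a$ is. Letting $n\to\infty$ and then $h\downarrow0$, we get from Fatou's lemma
\[
\|z(r)\|_{X\setminus K}\le2\epsilon+|\ip{z(s)}1|+\|V_{s,t}\|,\qquad s<r<t.
\]
By \eqref{jump}, $j(t)$ obeys the same bound. Letting $\epsilon\to0$ and $s\uparrow t$ gives $j(t)=0$. This settles (C1).

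\step{III}{Condition (C2), and condition (C3) with $m>1$}
By Step II we may assume that $G$ is transient, so that \eqref{jumpflux} holds with $W=W_{0,t}$. The function $Z=|u_0|+\int_0^t|z|\in\ell^1$ bounds, at each node, both $|u|$ and the variation of $u$ on $[0,t]$. If $\phi$ is $L$-Lipschitz on $[-c,c]$, then $\min\{W,1\}\le\max\{L,1/c\}Z$. So under (C2), $\cF(W)=0$ by Lemma \ref{lem:green}(d). Under (C3) with $m>1$ we have $W\le mZ^m$. Hence $W^{1/m}\in\Omega$, and again $\cF(W)=0$.

\step{IV}{Nonnegative solutions}
Let $\phi(s)=s^m$ with $m\ne1$, let $u\ge0$, and put $\varsigma=\sgn(m-1)$. We claim that, on every graph, $(\varsigma z)^-$ is continuous in $\ell^1$. By Steps 0 and II, it suffices to prove left continuity at $t>0$ on a connected transient graph.

Let $0<\tau<t$, $s=t-\tau$ and $s<r<t$. For $\lambda>1$ close to $1$, put $\rho(r')=s+\lambda(r'-s)$, so that $\rho(r)\le t$. The function $u_\lambda=\lambda^\gamma u\circ\rho$ is a Dirichlet solution on $[s,\infty)$ with forcing term $\lambda^{\gamma+1}f\circ\rho$. Both $\gamma$ and $\gamma+1$ have the sign $\varsigma$. Since $u\ge0$, it follows that
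\[
\varsigma(u-u_\lambda)(s)\le0,\qquad \bigl(\varsigma(v-\Phi u_\lambda)\bigr)^+\le|v-v\circ\rho| .
\]
Therefore \eqref{kato} and \eqref{var} give
\[
\frac{(\varsigma(u-u_\lambda))^+(r)}{\lambda-1}+\Delta Y\le C\tau\bar f_t
\]
for a function $Y\in\cP$ with $0\le Y\le\tau W_{s,t}$, where $C$ depends only on $m$. For finite $A$, \eqref{pos} gives $-\ip{\Delta Y}{\one_{X\setminus A}}\le\ip{\Delta Y}{\one_A}\le\sum_A\deg\cdot Y$. Summing over $X\setminus A$ and letting $\lambda\downarrow1$, we obtain
\[
\bigl\|\bigl(|\gamma|u(r)+(r-s)\varsigma z(r)\bigr)^-\bigr\|_{X\setminus A}\le C\tau\|\bar f_t\|_{X\setminus A}+\tau\sum_A\deg\cdot W_{s,t}.
\]
So for $t-\tau/2\le r<t$ and finite $K\supseteq A$,
\[
\|(\varsigma z(r))^-\|_{X\setminus K}\le2C\|\bar f_t\|_{X\setminus A}+2\sum_A\deg\cdot W_{t-\tau,t}+\frac{2|\gamma|}\tau\|u(r)\|_{X\setminus K}.
\]
By Step I, each $v(\cdot,x)$ is continuous and of bounded variation, so $W_{t-\tau,t}\to0$ pointwise as $\tau\to0$. Choosing first $A$, then $\tau$, then $K$, we make the right side arbitrarily small, uniformly in $r$. Together with continuity at each node, this proves the claim.

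Now let $G$ be arbitrary. We have $\|u(t)\|=\|u_0\|+\int_0^t\ip z1$ and $\ip z1=\varsigma(\|z\|-2\|(\varsigma z)^-\|)$. So the left and right derivatives of $\|u\|$ at $t$ exist and differ by $\varsigma j(t)$. This is the last assertion of the theorem. If $G$ is $m$-conservative, then $\ip z1=\ip f1-\sum_X\kappa v$, which is continuous by \eqref{barrier}. Hence $E=\emptyset$, which completes (C3). \qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm3}.}
Let $\varsigma=\sgn(m-1)$, and take $\delta$ and $h_n$ from Lemma \ref{lem:shock}. If $u_0\in\Omega$ and $E=\emptyset$, then $z([0,1])$ is compact in $\ell^1$. To prove $E\ne\emptyset$, it therefore suffices to find pairwise disjoint sets $S_n$ with
\begin{equation}\label{escape}
\liminf_{n\to\infty}\ \sup_{0\le t\le1}\|z(t)\|_{S_n}>0.
\end{equation}

\step{I}{Proof of i)}
Let $X=\N_0$, $\kappa=0$, $\Gamma(0)=1$ and $\Gamma(n+1)=h_{n+1}\Gamma(n)/9$. Only consecutive integers are joined, and
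\[
w(n,n+1)=\frac1{\Gamma(n)-\Gamma(n+1)},\qquad\mu(0)=H,\qquad\mu(n)=h_n\Gamma(n)^{-1/m}\quad(n\ge1),
\]
with $H$ large. Since $\Gamma(n)\le9^{-n}$, we have $\mu(n)\to\infty$. For $m<1$ we also have $\Deg(n)\le4\Gamma(n)^{1/m-1}/h_n\to0$. The function $\Gamma$ is the Green function with pole $0$, so $\Gamma\in\cD$ by Lemma \ref{lem:green}(c).

Let $f=0$ and write $\Phi u(t,n)=J_n(t)\Gamma(n)$, where $u_0\in\Omega$ is defined by $J_0(0)=3+\varsigma$ and $J_n(0)=3-\varsigma$ for $n\ge1$. The equation becomes
\[
H(J_0^{1/m})'=-I_0,\qquad h_n(J_n^{1/m})'=I_{n-1}-I_n,\qquad I_n:=J_n+\vartheta_n(J_n-J_{n+1}),
\]
with $\vartheta_n=\Gamma(n+1)w(n,n+1)\le h_{n+1}/8$.

For $c>0$, the function $(c\Gamma)^{1/m}$ is a stationary Dirichlet solution with forcing term $c\one_{\{0\}}/H$. Comparison with $0$ and with $c=4$ in \eqref{contr} gives $0\le J_n\le4$, so $|I_0|\le8$. For $H$ large it follows that $|(J_0^{1/m})'|\le1$ and $|J_0-3-\varsigma|\le1/2$ on $[0,1]$. In particular $J_0>1$ there. So when we compare with $c=1$, the forcing term in \eqref{contr} vanishes, and $J_n\ge1$ on $[0,1]$. Hence $|I_n-J_n|\le3h_{n+1}/8$, and Lemma \ref{lem:shock} applies. It gives $\max_{[0,1]}|z(\cdot,n)|\mu(n)\ge\delta/8-h_n$, which is \eqref{escape} with $S_n=\{n\}$. By Theorem \ref{thm2}, the function $\|u\|=\ip u1$ is not differentiable at the points of $E$, so neither is $u$.

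\step{II}{A chain of layers in a nonconservative graph}
We turn to ii). Let $u^*\in\Omega$ with $\cF(\Phi u^*)\ne0$. By Kato's inequality and \eqref{pos}, $|\Phi u^*|\in\cD$ and $\cF(|\Phi u^*|)\ge|\cF(\Phi u^*)|>0$. Choose a function $c>0$ on $X$ so small that $c\in\cP$, $\sum_Xc\deg<\infty$ and $c^{1/m}\in\ell^1$. Then $c\in\cD$. Normalizing $|\Phi u^*|+c$, we obtain
\[
P\in\cD,\qquad P>0,\qquad P^{1/m}\in\ell^1,\qquad\cF(P)=1 .
\]
Choose $q>0$ with $|\Delta P|\le qP\in\ell^1$. Then $g=(\Delta+q)P\ge0$, and $P=R_qg$ by \eqref{comp}. For finite $A$ put
\[
P_A=P-R_{q,A}g,\qquad p_A=P_A/P,\qquad\nu_A=(\Delta+q)P_A.
\]
Then $0\le p_A\le1$, $p_A=1$ off $A$, and $p_A\downarrow0$ as $A\uparrow X$. The function $\nu_A$ is nonnegative and vanishes on $A$. Since $\cF(P_A)=1$, we have $\|\nu_A\|=1+\sum_X(q\mu+\kappa)P_A\in[1,\|g\|]$.

Let $J_0\equiv3+\varsigma$ and, for $n\ge1$, let $J_n$ solve $h_n(J_n^{1/m})'=J_{n-1}-J_n$ with $J_n(0)=3-\varsigma$. These functions take values in $[2,4]$, are smooth with bounded derivatives, and satisfy the hypotheses of Lemma \ref{lem:shock}. Let $D_n\ge1$ be a nondecreasing sequence that bounds $|J_k|,|J_k'|,|J_k''|$ for $k\le n$, and put $\epsilon_n=4^{-n}D_n^{-3}$.

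Starting from $A_0=S_0=\emptyset$, choose inductively finite sets $A_n\supseteq A_{n-1}\cup S_{n-1}$ and then $S_n\subseteq X\setminus A_n$ such that, writing $P_n,p_n,\nu_n$ for the functions associated with $A_n$,
\begin{equation}\label{layers}
\|P^{1/m}p_n\|+\|qP_n\|\le\epsilon_n,\qquad p_n\le\epsilon_n\text{ on }S_1\cup\dots\cup S_{n-1},\qquad\|\nu_n\|_{X\setminus S_n}\le\epsilon_n .
\end{equation}
The sets $S_n$ are pairwise disjoint.

\step{III}{Proof of ii)}
Define $\mu'=\varrho\mu$ and $u=(\theta P)^{1/m}$, where
\[
\varrho=1+P^{-1/m}\sum_{n\ge1}h_n\nu_n\one_{S_n},\qquad
\theta=J_0+\sum_{n\ge1}(J_n-J_{n-1})p_n=\sum_{n\ge0}J_n(p_n-p_{n+1})\in[2,4].
\]
Since $\sum_nh_n\|\nu_n\|<\infty$, we have $u(t)\in\ell^1(X,\mu')$. Also $\Phi u(0)=J_0P-2\varsigma P_1\in\cD$ and $\Phi u\le4P$. The Laplacian for $\mu'$ is $\varrho^{-1}\Delta$, and it can be applied termwise to $\theta P$ by dominated convergence. So $u$ solves \eqref{GPME} for $\mu'$ with the forcing term $f$ given by
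\begin{align*}
\varrho f={}&P^{1/m}\partial_t\theta^{1/m}+\sum_{n\ge1}h_n\nu_n\one_{S_n}\,\partial_t\bigl(\theta^{1/m}-J_n^{1/m}\bigr)\\
&+J_0\Delta P+\sum_{n\ge1}(J_n-J_{n-1})\bigl(\nu_n\one_{X\setminus S_n}-qP_n\bigr).
\end{align*}
We check that each term and its time derivative are dominated by a fixed function in $\ell^1(X,\mu)$. For the second line this follows from \eqref{layers}. The series for $\theta$ converges in $C^2$ at each node, and the Cauchy--Schwarz inequality gives
\[
|\partial_t\theta^{1/m}|+|\partial_t^2\theta^{1/m}|\le C\sum_{n\ge1}2^nD_n^2p_n .
\]
With \eqref{layers}, this handles the first term. On $S_n$ we have $p_k=1$ for $k\le n$. So $\theta-J_n$ and its first two derivatives are bounded there by $2\sum_{k>n}D_k\epsilon_k\le D_n^{-2}$. By the chain rule, the first two derivatives of $\theta^{1/m}-J_n^{1/m}$ are bounded on $S_n$ by a constant $C$ independent of $n$. This handles the second term.

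Thus $f\in C^1([0,\infty);\ell^1(X,\mu'))$, and $u$ is the mild solution by Theorem \ref{thm1}. Finally, $\|\nu_n\|_{S_n}\ge1/2$, so
\[
\sum_{S_n}|\partial_tu|\mu'\ge\tfrac12h_n\min_{S_n}|\partial_t\theta^{1/m}|\ge\tfrac12\bigl(|J_{n-1}-J_n|-Ch_n\bigr).
\]
Lemma \ref{lem:shock} now gives \eqref{escape} for the measure $\mu'$. \qed

\subsection{Consequences}
\begin{corollary}\label{cor}
Let $\phi(s)=s^m$ with $m>0$, $m\neq1$, and consider all mild solutions with integrable initial datum and forcing term satisfying \eqref{F}.
\begin{enumerate}[i)]
\item A graph $(X,w,\kappa,\mu)$ is $m$-conservative if and only if, for every $\mu'\ge\mu$, all nonnegative solutions on $(X,w,\kappa,\mu')$ are classic. For $m>1$, the word ``nonnegative'' may be omitted.
\item A connected graph with $\kappa=0$ is recurrent if and only if, for every node measure, all solutions are classic.
\end{enumerate}
\end{corollary}
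\begin{proof}
Increasing the measure shrinks $\Omega$, so it preserves $m$-conservativeness. Hence i) follows from (C3) and Theorem \ref{thm3} ii). In ii), recurrence is sufficient by (C1). On a transient graph, $\Gamma\in\cD$ and $\cF(\Gamma)=1$. So the graph is not $m$-conservative for any measure with $\Gamma^{1/m}\in\ell^1$, and Theorem \ref{thm3} ii) applies.
\end{proof}

\begin{remark}\label{rem:mass}
For $u_0\in\Omega$ and $f=0$, we have shown that $\frac{d^+}{dt}\ip u1=-\sum_X\kappa\Phi u-\cF(\Phi u)$ at every $t\ge0$. So $G$ is $m$-conservative exactly when all these solutions satisfy the mass balance $\ip{u(t)}1+\int_0^t\sum_X\kappa\Phi u=\ip{u_0}1$ studied in \cite{BHSW1}.

On the standard lattice $\mathbb Z^d$, (C1) holds for $d\le2$ and (C2) holds for $m>1$. For $(d-2)/d\le m<1$ the lattice is $m$-conservative. Indeed, take smooth cutoffs $\chi_R$ that equal $1$ on the ball of radius $R$ and vanish outside the ball of radius $2R$. Their Laplacians are bounded in $\ell^{1/(1-m)}$, so H\"older's inequality gives $\cF(\Phi u)=\lim_R\ip{\Phi u}{\Delta\chi_R}=0$ for $u\in\Omega$.
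\end{remark}

\begin{remark}\label{rem:heat}
Case a) of Theorem \ref{thm2} fails for $m=1$. Let $X=\N_0$, $\kappa=0$, $w(n,n+1)=2^{n+1}$, $\mu(n)=2^n/(n+1)$ and $x_n=\sum_{i\le n}(i+1)^{-1}$. For $0\ne\Theta\in C_c^\infty(0,\tau)$ and large $R$, put $\hat u(t,n)=2^{-n}\Theta(x_n-R-t)$. By Taylor's formula, $\mu(\partial_t+\Delta)\hat u$ is $O(n^{-2})$, and it vanishes unless $x_{n+1}\ge R$. So the forcing term of $\hat u$ tends to $0$ in $\ell^1$ as $R\to\infty$, while $\|\hat u(t)\|\to\int|\Theta|$. Since $\hat u(t)$ and $\hat u(t+\tau)$ have disjoint supports, \eqref{contr} shows that the heat semigroup satisfies $\|S(t+\tau)-S(t)\|=2$ for all $t\ge0$ and $\tau>0$.

By the uniform boundedness principle and Baire's theorem, some orbit has unbounded right difference quotients at every integer time. This orbit is nowhere differentiable, since differentiability at $s$ would give $u(s)\in\Omega$ and hence right differentiability at all later times.
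\end{remark}

\appendix
\section{Auxiliary results}\label{app:A}
The first lemma contains \eqref{pos}.

\begin{lemma}\label{lem:flux}
Let $0\le W\in\cP$ with $(\Delta W)^+\in\ell^1$. Then $W\in\cD$, and there are $\chi_k\in C_c(X)$ with $\one_{X_k}\le\chi_k\le1$ and
\[
\cF(W)=\lim_{k\to\infty}\ip W{(\Delta\chi_k-\kappa/\mu)^+}\ge0 .
\]
\end{lemma}
\begin{proof}
Let $W\le P=R_qg$ with $0\le g\in\ell^1$. For $n>k$, let $\chi$ equal $1$ on $X_k$, vanish off $X_n$, and solve $(\Delta+q)\chi=0$ on $X_n\setminus X_k$. The minimum principle gives $0\le\chi\le1$. Hence
\[
\Delta\chi=\beta+\one_{X_k}\kappa/\mu-\one_{X\setminus X_k}q\chi-\omega,
\]
where $\beta=(\Delta\chi-\kappa/\mu)^+$ is supported in $X_k$ and $\omega\ge0$ vanishes on $X_n$. Since $(\Delta+q)(P-R_{q,X_n}g)=0$ on $X_n$, Green's formula gives $\ip{P-R_{q,X_n}g}{(\Delta+q)\chi}=0$. Therefore
\[
\ip P\omega\le\sum_{X_k}(\deg+q\mu)(P-R_{q,X_n}g).
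\]
Choose $n$ so that the right side is at most $1/k$, and call the resulting functions $\chi_k$ and $\beta_k$. Since $qW\in\ell^1$ and $\sum_X\kappa W<\infty$,
\[
\ip{\Delta W}{\chi_k}=\ip W{\Delta\chi_k}=\ip W{\beta_k}+\sum_X\kappa W+o(1).
\]
The left side tends to $\ip{\Delta W}1\in[-\infty,\infty)$, and the right side is bounded below. Both assertions follow.
\end{proof}

\begin{corollary}[Comparison principle]
The implication \eqref{comp} holds.
\end{corollary}
\begin{proof}
The function $W=(v-R_qg)^+\in\cP$ satisfies $\Delta W\le-qW$ by Kato's inequality. By Lemma \ref{lem:flux}, $0\le\ip{\Delta W}1\le-\|qW\|$, so $W=0$.
\end{proof}

\begin{lemma}\label{lem:green}\leavevmode
\begin{enumerate}[(a)]
\item If $\xi(x)^2\le C(\cQ(\xi)+\ip{q\xi}\xi)$ for all $\xi\in C_c(X)$, then $|R_qg(x)|\le C\|g\|$.
\item If $G$ is connected and recurrent, then $\cF=0$ on $\cD$.
\item If $G$ is connected and transient, then $\Gamma\in\cD$.
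\item If $G$ is stochastically complete at infinity, $0\le W\in\cD$ and $\min\{W,1\}\in\ell^1$, then $\cF(W)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A\ni x$ be finite. The function $\xi=R_{q,A}(\one_{\{x\}}/\mu(x))\ge0$ attains its maximum at $x$, and $\xi(x)=\cQ(\xi)+\ip{q\xi}\xi\ge\xi(x)^2/C$. So $\xi\le C$, while $R_{q,A}g(x)=\ip g\xi$.

(b) For $0\le g\in C_c(X)$, we have $\cQ(R_{q,X_n}g)\le\ip g{R_qg}$, so $\cQ(R_qg)<\infty$. With $\chi_k$ from the definition of recurrence, $\cF(R_qg)=\lim_k\cQ(R_qg,\chi_k)=0$. This extends to $g\in\ell^1$ because $\|\Delta R_qg\|\le2\|g\|$. If $v\in\cD$ and $|v|\le R_qg$, then $|\cF(v)|\le\cF(R_qg)=0$ by Lemma \ref{lem:flux}.

(c) Choose $q>0$ with $q\Gamma\in\ell^1$. The minimum principle gives $\Gamma_n\le R_q(\Delta\Gamma+q\Gamma)$ for all $n$.

(d) If $v\in\cD\cap\ell^1$, then $v=R_1g$ with $g=(\Delta+1)v$. By symmetry of $R_1$,
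\[
\cF(v)=\ip g1-\ip{R_1g}{1+\kappa/\mu}=\ip g{1-R_1(1+\kappa/\mu)}=0 .
\]
For $c\ge1$, Kato's inequality gives $\Delta(W-c)^+\le\one_{\{W>c\}}\Delta W$. So $(W-c)^+\in\cD$ and $\min\{W,c\}\in\cD\cap\ell^1$. Hence $0\le\cF(W)=\cF((W-c)^+)\le\|\Delta W\|_{\{W>c\}}$, which tends to $0$ as $c\to\infty$.
\end{proof}

The next estimate does not depend on the coefficient $a$. It combines the classical $H^{-1}$ energy identity with a cutoff function that evolves forward in time with the same coefficient.

\begin{lemma}\label{lem:dipole}
Let $K\subseteq A$ be finite, and let $a\colon[s,\infty)\times X\to[0,\infty)$ be bounded and measurable in time. Let $y$ vanish off $A$ and solve $\partial_ty+\Delta(ay)=0$ on $A$, with $y(s)=\zeta$. Suppose that $\ip\zeta\xi^2\le\Lambda\cQ(\xi)$ for all $\xi\in C_c(X)$. Then, for every $\chi$ with $0\le\chi\le\one_K$ and all $t\ge s$,
\[
\|y(t)\|_{X\setminus K}\le\ip{|\zeta|}{1-\chi}+\sqrt{\Lambda\cQ(\chi)} .
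\]
\end{lemma}
\begin{proof}
Represent $\ip\zeta\cdot$ with respect to $\cQ$ on the finite-dimensional space of functions supported in $A$. This gives $\xi_0$ supported in $A$ with $\Delta\xi_0=\zeta$ on $A$ and $\cQ(\xi_0)\le\Lambda$. Let $\xi$ and $\eta$ solve
\[
\partial_t\xi=-\one_Aa\Delta\xi,\quad\xi(s)=\xi_0,\qquad\qquad\partial_t\eta=-\one_Ka\Delta\eta,\quad\eta(s)=\chi .
\]
Then $y=\one_A\Delta\xi$ by uniqueness. The system for $\eta$ is cooperative, with subsolution $0$ and supersolution $\one_K$, so $0\le\eta\le\one_K$. Differentiating $\cQ(\xi)$ and $\cQ(\eta)$ gives
\begin{equation}\label{diss}
2\int_s^t\ip{ay}y\le\Lambda,\qquad2\int_s^t\ip{\one_Ka\Delta\eta}{\Delta\eta}\le\cQ(\chi).
\end{equation}
By Kato's inequality, $\partial_t|y|\le-\Delta(a|y|)$ on all of $X$. Moreover $\Delta1\ge0$, and $\Delta\eta\le0$ off $K$. Hence, for almost every time,
\[
\frac d{dt}\ip{|y|}{1-\eta}\le-\ip{a|y|}{\Delta(1-\eta)}+\ip{|y|}{\one_Ka\Delta\eta}\le2\ip{a|y|}{\one_K\Delta\eta}.
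\]
Integrate, and apply the Cauchy--Schwarz inequality and \eqref{diss}. Since $1-\eta\ge\one_{X\setminus K}$, the result follows.
\end{proof}

\section{A discrete shock}\label{app:B}
We show that a shock in the upwind scheme stays sharp on a slowly refined mesh of finite total length. As in the discrete one-sided Lipschitz estimates of \cite{BO}, we use a maximum principle for differences, but here it bounds the steepness from below.

\begin{lemma}\label{lem:shock}
Let $m>0$, $m\ne1$ and $\varsigma=\sgn(m-1)$. There are $\delta>0$ and $L\ge4$ such that the following holds with $h_n=(n+L)^{-2}$. Let $J_n\colon[0,1]\to[1,5]$, $n\ge0$, be $C^1$ functions with $\varsigma(J_0-3)\ge1/2$, $|(J_0^{1/m})'|\le1$ and
\[
J_n(0)=3-\varsigma,\qquad\bigl|h_n(J_n^{1/m})'-(J_{n-1}-J_n)\bigr|\le h_n\qquad(n\ge1).
\]
Then $\max_{[0,1]}|J_{n-1}-J_n|\ge\delta/8$ for every $n\ge1$.
\end{lemma}
\begin{proof}
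Put $y_n=\varsigma(J_n-3)\in[-2,2]$, $d_0=0$, $d_n=y_{n-1}-y_n$ for $n\ge1$, and $c(y)=m(3+\varsigma y)^{(m-1)/m}$. Then
\[
h_ny_n'=c(y_n)(d_n+e_n),\qquad|e_n|\le h_n\qquad(n\ge0).
\]
There are constants with $0<c_0\le c\le c_1$ and $c'\ge c_0$ on $[-2,2]$. Let
\[
\delta=\frac{c_0}{8c_1},\qquad b(y)=\delta\Bigl(\frac14-y^2\Bigr),\qquad\sigma_n=C\sum_{i=1}^nh_i,
\]
where $C$ satisfies $c_0C/2>3c_1+16c_1^2/c_0$. Note that $|b'|\le1/2$ on $[-2,2]$ and $\sum_{i\ge1}h_i\le1/L$. Choose $L\ge4$ with $C/L\le\delta/8$ and $5^{1/m}/L<1/4$.

We prove by induction that
\begin{equation}\label{steep}
d_n\ge b(y_n)-\sigma_n\quad\text{on }[0,1].
\end{equation}
For $n=0$ this holds because $y_0\ge1/2$. Let $n\ge1$. At time $0$ we have $d_n\ge0>b(-1)$. Suppose that equality holds in \eqref{steep} at some first time, and write $y=y_n$ and $d=d_n$ at that time. By the induction hypothesis,
\[
d_{n-1}\ge b(y+d)-\sigma_{n-1}=(1+b'(y))d-\delta d^2+Ch_n .
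\]
The ratio $\rho=h_n/h_{n-1}$ satisfies $1/2\le\rho\le1$ and $(1-\rho)^2\le4h_n$. Therefore
\begin{align*}
h_n\bigl(d_n-b(y_n)\bigr)'&=\rho\,c(y+d)(d_{n-1}+e_{n-1})-(1+b'(y))c(y)(d+e_n)\\
&\ge(1+b'(y))\bigl(\rho\,c(y+d)-c(y)\bigr)d-c_1\delta d^2+\bigl(\tfrac12c_0C-3c_1\bigr)h_n\\
&\ge\tfrac14c_0d^2-2c_1(1-\rho)|d|+\bigl(\tfrac12c_0C-3c_1\bigr)h_n\\
&\ge\bigl(\tfrac12c_0C-3c_1-16c_1^2/c_0\bigr)h_n>0 .
\end{align*}
This is impossible at a first time of equality, so \eqref{steep} holds.

Next, each $y_n$ with $n\ge1$ vanishes somewhere in $[0,1]$. Otherwise $y_n<0$ throughout, and
\[
\varsigma\sum_{i=1}^nh_i(J_i^{1/m})'\ge y_0-y_n-\frac1L\ge\frac14 ,
\]
whereas the integral of the left side over $[0,1]$ is at most $5^{1/m}/L<1/4$. At a zero of $y_n$, \eqref{steep} gives $d_n\ge\delta/4-\delta/8=\delta/8$.
\end{proof}

\end{document}
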